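# Sharp convergence rates in Peng's central limit theorem and for piecewise constant controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate of convergence in Peng's central limit theorem without any non-degeneracy assumption. In every dimension the Berry–Esseen rate $n^{-1/2}$ holds for $C^{1,1}$ test functions under a fourth moment. With a moment of order $p\in(2,4]$, the rate is $n^{-(1-2/p)}$ for $C^{1,1}$ test functions and $n^{-(1/2-1/p)}$ for Lipschitz ones. Both exponents are sharp in every dimension $d\ge2$. In dimension one, with zero lower variance and a third moment, we improve Krylov's rate $n^{-1/6}$ to $n^{-1/2}\log n$. We also prove that piecewise constant controls with step $h$ approximate the value of a degenerate controlled diffusion with the sharp error $h^{1/2}$, where the best previous bound was $h^{1/4}$. The proofs of the central limit upper bounds develop the one-sided estimates that Hu, Ji and Li used for degenerate $G$-BSDEs.

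## 1. Introduction

### 1.1 The central limit theorem

Let $\Theta$ be a nonempty set of centred probability measures on $\mathbb R^d$. Put

$$M_p=\sup_{\mu\in\Theta}\int|y|^p\,d\mu,\qquad a_\mu=\int yy^{\top}d\mu,\qquad G(A)=\tfrac12\sup_{\mu\in\Theta}\,a_\mu:A,$$

where $a:A=\operatorname{tr}(aA)$, and define

$$T_hf(x)=\sup_{\mu\in\Theta}\int f(x+\sqrt h\,y)\,\mu(dy).$$

If $X_1,X_2,\dots$ are i.i.d. under a sublinear expectation $\hat{\mathbb E}$ and their distribution is represented by $\Theta$, then

$$T_{1/n}^n\varphi(x)=\hat{\mathbb E}\,\varphi\big(x+n^{-1/2}(X_1+\dots+X_n)\big).$$

Let $P_t\varphi(x)=\hat{\mathbb E}\varphi(x+\sqrt t\,\xi)$, where $\xi$ is $G$-normal. This is the semigroup of the equation $\partial_tu=G(D^2u)$.

Peng's theorem [10] states that, if $M_p<\infty$ for some $p>2$, then $T^n_{1/n}\varphi\to P_1\varphi$ pointwise for bounded Lipschitz $\varphi$. It extends to continuous $\varphi$ of at most quadratic growth, since Burkholder's inequality bounds the $p$-th moments of the normalised sums. We study

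$$\Delta_n^{1}=\sup_{\operatorname{Lip}(\varphi)\le1}\|T^n_{1/n}\varphi-P_1\varphi\|,\qquad \Delta_n^{2}=\sup_{\operatorname{Lip}(D\varphi)\le1}\|T^n_{1/n}\varphi-P_1\varphi\|,$$

where $\|\cdot\|$ is the supremum norm. We call $G$ *non-degenerate* if $a_\mu\ge cI$ for some $c>0$ and all $\mu\in\Theta$.

**Previous results.**

* For general $G$, Krylov [9] proved $\Delta^1_n=O(n^{-1/6})$ if $M_3<\infty$. He obtained $O(n^{-1/4})$ if $M_4<\infty$ and all third moments vanish. His paper is written for $d=1$. The rate $n^{-1/6}$ in every dimension is in Huang–Liang [5] and Blessing–Jiang–Kupper–Liang [1].
* For non-degenerate $G$, Song [12] and Huang–Liang [5] obtained $n^{-\alpha/2}$, where $\alpha\in(0,1)$ is an unspecified Hölder exponent of $D^2u$.
* For $d=1$, Fang–Peng–Shao–Song [3] treated convex and concave test functions. Recently Song [13] proved $\Delta_n^1=O(n^{-1/2}\log n)$ for $d=1$, $M_3<\infty$ and non-degenerate $G$. His proof uses a Lipschitz bound on $u_{xx}$ that relies on both $d=1$ and non-degeneracy.

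**New results.** Let $\mathcal V$ be the linear span of the supports of the measures in $\Theta$. We exclude the trivial case $\mathcal V=\{0\}$. The number

$$\lambda=\min_{e\in\mathcal V,\ |e|=1}\ \sup_{\mu\in\Theta}\int(e\cdot y)^2d\mu$$

is an *upper* variance, and it is always positive.

**Theorem 1.** *Let $2<p\le4$ and $M_p<\infty$. Then, for all $n\ge1$,*

$$\Delta^1_n\le C_1\,n^{-(1/2-1/p)},\qquad \Delta_n^2\le C_2\,n^{-(1-2/p)},$$

*where $C_1=C_1(d,p,M_p)$ and $C_2=C_2(d,p,M_p,\lambda)$.*

For $p=4$ this gives $\Delta^2_n=O(n^{-1/2})$. No moment assumption can improve this, as one sees from a single law with nonzero third moment and $\varphi=\sin$. It also gives $\Delta_n^1=O(n^{-1/4})$ without Krylov's condition on third moments.

**Theorem 2.** *Let $d\ge2$ and $2<p\le4$. There are a set $\Theta$ of symmetric laws with $M_p<\infty$ and a constant $c>0$ such that, for all $n\geq1$,*

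$$\Delta^1_n\ge c\,n^{-(1/2-1/p)},\qquad \Delta_n^2\ge c\,n^{-(1-2/p)}.$$

Thus the bound $\Delta_n^2=O(n^{-1/2})$ requires four moments in general, whereas three suffice in the classical theory.

**Theorem 3.** *The bound*

$$\|T^n_{1/n}\varphi-P_1\varphi\|\le C(\Theta)\operatorname{Lip}(\varphi)\,\frac{1+\log n}{\sqrt n}$$

*holds in each of the following cases:*

* *(a) $d=1$, $M_3<\infty$ and $\inf_\mu a_\mu=0$;*
* *(b) $d$ is arbitrary, $M_4<\infty$ and $G$ is non-degenerate;*
* *(c) $d$ and $G$ are arbitrary, $M_4<\infty$ and $\varphi$ is convex.*

Together with [13], these theorems settle the standard case of Lipschitz test functions and a third moment. The optimal exponent is $1/2$ for $d=1$, up to a logarithm, and exactly $1/6$ for every $d\ge2$.

We do not decide whether the logarithm is needed, or whether three moments suffice in (b) and (c). We also do not determine the exponent of $\Delta^1_n$ for degenerate $G$ when $d\geq 2$ and $p>4$.

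### 1.2 Piecewise constant controls

When $\Theta$ consists of Gaussian laws, $T^n_{1/n}\varphi$ is the value of a volatility control problem with piecewise constant controls. For such problems we can allow variable coefficients.

Let $A$ be a compact metric space and $W$ a $d'$-dimensional Brownian motion. Let $b,\sigma,f$ be continuous on $[0,T]\times\mathbb R^d\times A$. Assume that $\operatorname{Lip}(g)\le C_0$ and that, for $\phi=b,\sigma,f$,

$$|\phi|\le C_0,\qquad |\phi(t,x,a)-\phi(s,y,a)|\le C_0\big(|x-y|+|t-s|^{1/2}\big).$$

For a progressively measurable $A$-valued process $\alpha$, let

$$dX_t=b(t,X_t,\alpha_t)dt+\sigma(t,X_t,\alpha_t)dW_t,\qquad X_0=x,$$

$$J(x,\alpha)=E\Big[\int_0^Tf(t,X_t,\alpha_t)dt+g(X_T)\Big].$$

Let $U(x)=\sup_\alpha J(x,\alpha)$. Let $U_h(x)$ be the supremum over controls that are constant on each interval $[kh,(k+1)h)$.

Krylov [8] proved $U-U_h\le Ch^{1/6}$. Jakobsen, Picarelli and Reisinger [6] improved this to $Ch^{1/4}$ under the assumptions above, and explained that their method cannot give more.

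**Theorem 4.** *For $0<h\le1$ we have $0\le U-U_h\le C\sqrt h$, where $C=C(d,d',C_0,T)$. The exponent $1/2$ is optimal.*

### 1.3 Method

Hu, Ji and Li [4] studied $G$-BSDEs for degenerate $G$, where $C^{2+\alpha}$ estimates are unavailable. Their idea is to compare two solutions under a measure that is optimal for one of them. One of the two decreasing processes $K$ then vanishes, and the other has a sign. This gives a lower bound on the Hessian that does not depend on ellipticity [4, Theorem 3.6]. It also gives an energy estimate weighted by $d\langle B\rangle$ [4, Proposition 3.4].

In Sections 2 and 5 we use estimates of this kind in place of regularity theory.

* In Section 2 the lower Hessian bound is the starting point, and the nonnegative Bellman defect plays the role of $-dK/dt$. We apply the weighted energy estimate to the Hessian itself. It controls third derivatives only in the directions in which the process moves, but these are the only ones in the Taylor error. The sign of the defect absorbs the terms this creates.
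* In Section 5 we apply their two-measure comparison to a shift in time.

In Section 6 the sign of the defect absorbs the whole Taylor error.

Mollifying supersolutions and shaking the coefficients are ideas of Krylov [8, 9]. Deducing two-sided Hessian bounds from semiconvexity is classical [7]. Our corrector is of Bernstein type and is related to Evans's adjoint method [2]. Reflection coupling for $\partial_tu$ is used in [13] in the non-degenerate case.

Throughout we use that $T_h$ is monotone and positively homogeneous, commutes with translations and with addition of constants, and is a contraction in $\|\cdot\|$.

## 2. Proof of Theorem 1

The operators act separately on each coset of $\mathcal V$, so we may assume $\mathcal V=\mathbb R^d$. Fix $n,m\ge1$ and set

$$h=\tfrac1n,\quad h'=\tfrac1m,\quad \delta=\max(h,h'),\quad \ell=\delta^{-1/p},\quad \varepsilon=\delta^{1/2-1/p}.$$

Since $2<p\le4$,

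$$\delta\le\varepsilon^4\le1,\qquad \ell^{2-p}=\varepsilon^2,\qquad \delta\,\ell^{4-p}=\varepsilon^4.\tag{2.1}$$

Assume that either (I) $\operatorname{Lip}(\varphi)\le\varepsilon$, or (II) $\operatorname{Lip}(D\varphi)\le1$. We prove

$$T_{h'}^m\varphi\le T_h^n\varphi+C\varepsilon^2.\tag{2.2}$$

Constants depend only on $d,p,M_p$, and in case (II) also on $\lambda$. Theorem 1 follows from (2.2) by exchanging $n$ and $m$ and letting $m\to\infty$. For a $1$-Lipschitz function, apply case (I) to $\varepsilon\varphi$.

Let $\rho(x)=c\exp(-\sqrt{1+|x|^2})$ be a probability density, and let $\rho_r(x)=r^{-d}\rho(x/r)$. Then

$$|D^k\rho_r|\le C_kr^{-k}\rho_r,\qquad \rho_r(x+z)\ge e^{-|z|/r}\rho_r(x).\tag{2.3}$$

Convolutions in this section are in $x$ only. Write $v_k=T_h^k\varphi$.

### Step 1. Bounds that do not use ellipticity

**Lemma 5.** *For all $k\ge 0$,*

$$\|D^2(v_k*\rho_\varepsilon)\|\le C,\qquad \|v_k*\rho_\varepsilon-v_k\|\le C\varepsilon^2.$$

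*Moreover, $\|v_j-v_k\|\le C\varepsilon^2$ whenever $|j-k|h\le2\varepsilon^2$.*

*Proof.* In case (I), each $v_k$ is $\varepsilon$-Lipschitz, which gives the first two bounds. The third follows from

$$\|v_{k+i}-v_k\|\le\|v_i-\varphi\|\le\varepsilon\, T_h^i(|\cdot|)(0)\le\varepsilon\sqrt{M_2ih}.$$

In case (II), Taylor's formula gives $\|v_{k+1}-v_k\|\le\|T_h\varphi-\varphi\|\le hM_2/2$, which proves the third bound. Semiconvexity is preserved by translations, averages and suprema. Hence $\tilde v=v_k+|x|^2/2$ is convex. Also

$$\int\tilde v(x+\sqrt h\,y)\,d\mu-\tilde v(x)\le hM_2\qquad(\mu\in\Theta).\tag{2.4}$$

Let $r\in\{\varepsilon,2\varepsilon\}$, so that $r\ge\sqrt h$, and put $B=D^2(\tilde v*\rho_r)$. Since $D^2\tilde v$ is a nonnegative matrix-valued measure, (2.3) gives $B(x+z)\ge e^{-|z|/r}B(x)\ge0$. Convolving (2.4) with $\rho_r$ and using Taylor's formula with integral remainder, we get

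$$\tfrac12\int e^{-|y|}\,y^\top B(x)y\,d\mu\le M_2 .$$

Choose $r_0$ with $M_pr_0^{2-p}\le\lambda/2$. For every unit vector $e$,

$$\sup_\mu\int_{|y|\le r_0}(e\cdot y)^2d\mu\ge\lambda/2.$$

Taking for $e$ a top eigenvector of $B(x)$ yields $0\le B(x)\le4e^{r_0}M_2\lambda^{-1}I$. This proves the first bound.

Since $\rho$ is even, it also shows that $\tilde v*\rho_\varepsilon$ and $\tilde v*\rho_{2\varepsilon}$ are both within $C\varepsilon^2$ of $\tilde v*\rho_\varepsilon*\rho_{2\varepsilon}$. The function $\chi(r)=\int\tilde v(x+rz)\rho(z)dz$ is even and convex. Therefore

$$0\le\chi(\varepsilon)-\chi(0)\le\chi(2\varepsilon)-\chi(\varepsilon)\le C\varepsilon^2,$$

which gives the second bound. ∎

Set $v(t,\cdot)=v_{\lfloor t/h\rfloor}$ for $t\ge0$. Fix a probability density $\eta\in C_c^\infty(0,1)$ and define

$$w(t,\cdot)=\int_0^1\eta(s)\,v(t+\varepsilon^2s,\cdot)*\rho_\varepsilon*\rho_\varepsilon\,ds .$$

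Call a smooth function $f(t,x)$ *regular* if

$$\|\partial_t^jD^kf\|\le C_{jk}\,\varepsilon^{2-2j-k}\qquad\text{whenever }2j+k\ge2.$$

By Lemma 5, $\|w-v\|\le C\varepsilon^2$ and $w$ is regular. For $j=0$, put two derivatives on the first convolution and the others on the second. For $j\ge1$, move the time derivatives onto $\eta$ and subtract $v(t,\cdot)$, using $\int\eta^{(j)}=0$.

### Step 2. Taylor expansion and the defect

Fix $\mu\in\Theta$. No constant below depends on $\mu$. Write $\partial_y=y\cdot D$ and define

$$\mathcal D_\tau f(t,x)=\frac1\tau\Big[f(t+\tau,x)-\int f(t,x+\sqrt\tau\,y)\,d\mu\Big],$$

$$Lf=\partial_tf-\tfrac12a_\mu:D^2f,\qquad Sf=\tfrac16\int_{|y|\le\ell}\partial_y^3f\,d\mu .$$

If $f$ is regular and $0<\tau\le\delta$, then

$$\mathcal D_\tau f=Lf-\sqrt\tau\,Sf+R_\tau f,\qquad \|D^kR_\tau f\|\le C_k\varepsilon^{2-k}.\tag{2.5}$$

To see this, expand to first order in $t$. In $x$, expand to third order for $|y|\le\ell$ and to second order for $|y|>\ell$. By (2.1),

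$$|R_\tau f|\le C\delta\varepsilon^{-2}+C\delta\varepsilon^{-2}\int_{|y|\le\ell}|y|^4d\mu+C\int_{|y|>\ell}|y|^2d\mu\le C\varepsilon^2 .$$

For $k\ge1$, apply this bound to the regular function $\varepsilon^kD^kf$.

Define the *defect* $F=\mathcal D_hw$. Since $v(t+h,\cdot)=T_hv(t,\cdot)$, we have $\mathcal D_hv\ge0$. Thus $F$ is the convolution of a nonnegative function with $\rho_\varepsilon$, and (2.3) gives

$$F\ge0,\qquad |D^2F|\le C\varepsilon^{-2}F.\tag{2.6}$$

### Step 3. The energy corrector

Put

$$H=D^2w,\qquad q=|H|^2=\sum_{i,j}H_{ij}^2,\qquad Q=\int|\partial_yH|^2d\mu .$$

The product rule gives the energy identity

$$Lq=2H:LH-Q.\tag{2.7}$$

Since $\|H\|\le C$, (2.6) allows us to fix a constant $\kappa\in(0,1]$ such that $2\kappa\varepsilon^2|H:D^2F|\le F$. Define

$$\Psi=w-\kappa\varepsilon^2q,\qquad \Phi=\Psi*\rho_\varepsilon .$$

These functions are regular and do not depend on $\mu$. Moreover $\|\Phi-v\|\le C\varepsilon^2$.

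By (2.5), $Lw=F+\sqrt h\,Sw-R_hw$. Insert this identity and its Hessian into $L\Psi$, and use (2.7). The terms containing $F$ have a nonnegative sum by the choice of $\kappa$. Hence

$$L\Psi\ge\kappa\varepsilon^2Q+\sqrt h\,Sw-2\kappa\varepsilon^2\sqrt h\,H:D^2Sw-C\varepsilon^2.\tag{2.8}$$

We bound every term containing $S$ by means of

$$N=\sqrt\delta\int_{|y|\le\ell}|y|^2|\partial_yH|\,d\mu .$$

By Cauchy–Schwarz and (2.1),

$$N\le(\delta\,\ell^{4-p}M_p)^{1/2}\sqrt Q\le C\varepsilon^2\sqrt Q.\tag{2.9}$$

First, $\partial_y^3w=y^\top(\partial_yH)y$, so

$$\sqrt\delta\,|Sw|\le N.\tag{2.10}$$

Second, two integrations by parts give

$$(H:D^2Sw)*\rho_\varepsilon(x)=\sum_{i,j}\int Sw(z)\,\partial_{z_i}\partial_{z_j}\big[H_{ij}(z)\rho_\varepsilon(x-z)\big]dz .$$

Since $\|D^kH\|\le C_k\varepsilon^{-k}$, (2.3) and (2.10) imply

$$\varepsilon^2\sqrt\delta\,\big|(H:D^2Sw)*\rho_\varepsilon\big|\le C\,N*\rho_\varepsilon.\tag{2.11}$$

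Third, $\partial_y^3(q*\rho_\varepsilon)=(2H:\partial_yH)*\partial_y^2\rho_\varepsilon$. By (2.3),

$$\varepsilon^2\sqrt\delta\,|S(q*\rho_\varepsilon)|\le C\,N*\rho_\varepsilon.\tag{2.12}$$

Apply (2.5) to $\Phi$ with $\tau=h'$, and combine (2.8)–(2.12). We obtain

$$\mathcal D_{h'}\Phi\ \ge\ (L\Psi)*\rho_\varepsilon-\sqrt\delta\,|S\Phi|-C\varepsilon^2\ \ge\ \varepsilon^2\big(\kappa Q-C\sqrt Q-C\big)*\rho_\varepsilon\ \ge\ -C'\varepsilon^2 .$$

This holds for every $\mu\in\Theta$, so

$$T_{h'}\Phi(t,\cdot)\le\Phi(t+h',\cdot)+C'h'\varepsilon^2.$$

Iterate $m$ times from $t=0$. Since $\|\Phi-v\|\le C\varepsilon^2$, $v(0,\cdot)=\varphi$ and $v(1,\cdot)=T_h^n\varphi$, this proves (2.2) and Theorem 1. ∎

## 3. Proof of Theorem 2

Krylov [9] suggested three-point laws depending on $n$ as a test of sharpness. We place such laws near different lines in the plane, so that one family works for all $n$. It suffices to treat $d=2$, since $\mathbb R^2\subset\mathbb R^d$.

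Put $\gamma=\frac12-\frac1p$, $s_k=2^{-\gamma k}$ and $b_k=\sum_{j\ge k}s_j$. Let $Y_0,Y_1,\dots$ be independent, where $Y_k$ takes each of the values $\pm2^{k/2}$ with probability $2^{-k-1}$ and is $0$ otherwise. Then $EY_k^2=1$ and $E|s_kY_k|^p=1$.

Let $\mu_k$ be the law of $(Y_0,\ b_kY_0+s_kY_k)$, and let $\Theta=\{\mu_k:k\ge1\}$. These laws are symmetric and $M_p<\infty$.

Given $n$, choose $k$ with $16n\le2^k<32n$, and set

$$\varphi(x)=-\sqrt{s_k^2/16+(x_2-b_kx_1)^2}.$$

Then $\operatorname{Lip}(\varphi)\le C$ and $\operatorname{Lip}(D\varphi)\le C/s_k$.

Under $\mu_j$, the variable $x_2-b_kx_1$ has variance $(b_j-b_k)^2+s_j^2$. This is at least $s_k^2$ for every $j$, with equality for $j=k$. Since $\varphi$ is a concave function of $x_2-b_kx_1$, the function $E\varphi(x_1,x_2+s_kW_t)$ solves $\partial_tu=G(D^2u)$. Therefore

$$P_1\varphi(0)\le-s_kE|W_1|\le-\tfrac34s_k .$$

Now use $\mu_k$ at every step. Let $Z$ be $n^{-1/2}$ times a sum of $n$ independent copies of $Y_k$. Then $EZ^2=1$ and $P(Z\ne0)\le n2^{-k}\le\frac1{16}$, so $E|Z|\le\frac14$. Hence

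$$T^n_{1/n}\varphi(0)\ge-s_k\big(\tfrac14+E|Z|\big)\ge-\tfrac12s_k .$$

The error is at least $s_k/4$. Thus $\Delta^1_n\ge cs_k$ and $\Delta_n^2\ge cs_k^2$. Since $s_k\ge(32n)^{-\gamma}$, the theorem follows. ∎

## 4. Proof of Theorem 3(b) and (c)

Assume $\mathcal V=\mathbb R^d$ and $\operatorname{Lip}(\varphi)\le1$. We first show that

$$\operatorname{Lip}(DP_t\varphi)\le Ct^{-1/2}.\tag{4.1}$$

In case (b) we use the Evans–Krylov interior estimate for convex uniformly parabolic equations [14]. It states that a bounded viscosity solution of $\partial_tu=G(D^2u)$ on $(0,1]\times B_1$ is classical in the interior and satisfies $|D^2u(1,0)|\le C\sup|u|$. Apply it to

$$(s,y)\mapsto t^{-1/2}\big(P_{ts}\varphi(x+\sqrt t\,y)-\varphi(x)\big),$$

which is bounded there by $1+\sqrt{M_2}$. This gives (4.1).

In case (c), the formula $P_t\varphi(x)=\hat{\mathbb E}\varphi(x+\sqrt t\,\xi)$ shows that $P_t\varphi$ is convex and that

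$$\|P_{t+s}\varphi-P_t\varphi\|\le\sqrt{M_2}\,(\sqrt{t+s}-\sqrt t).$$

If $Z\sim N(0,a_\mu)$, then $E\,P_t\varphi(x+\sqrt s\,Z)\le P_{t+s}\varphi(x)$. Letting $s\downarrow0$, we see that every mollification $f$ of $P_t\varphi$ satisfies $a_\mu:D^2f\le\sqrt{M_2/t}$ for all $\mu$. Since $D^2f\ge0$, it follows that $D^2f\le\lambda^{-1}\sqrt{M_2/t}\,I$. This gives (4.1).

Let $h=1/n$ and $e_k=\|T_h^k\varphi-P_{kh}\varphi\|$. Then $e_1\le2\sqrt{M_2h}$. After rescaling, Theorem 1 with $p=4$ reads

$$\|T_h^jf-P_{jh}f\|\le Ch\sqrt j\,\operatorname{Lip}(Df).$$

Taking $f=P_{kh}\varphi$ and using (4.1), we get $e_{k+j}\le e_k+C\sqrt h$ for $1\le j\le k$. We reach $n$ from $1$ in at most $\lceil\log_2n\rceil$ such steps. ∎

## 5. Proof of Theorem 3(a)

Normalise so that $M_2=1$ and $\operatorname{Lip}(\varphi)\le1$. Since $M_3<\infty$, we may replace $\Theta$ by its weak closure without changing $T_h$ on Lipschitz functions. Then $\Theta$ contains the Dirac mass at $0$ and the law of a variable $\xi$ with $E\xi^2=1$.

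Consider the optimal stopping problem

$$u(t,x)=\sup_{\tau\le t}E\varphi(x+W_\tau),\qquad \mathcal C_t=\{x:u(t,x)=\varphi(x)\}.$$

We prove the required bound with $u(1,\cdot)$ in place of $P_1\varphi$. Peng's theorem then shows that these two functions coincide.

The function $u$ is $1$-Lipschitz in $x$ and nondecreasing in $t$. Hence the closed sets $\mathcal C_t$ decrease as $t$ increases. Brownian scaling gives $u(t+\delta,x)-u(t,x)\le\sqrt{t+\delta}-\sqrt t$.

We use the following standard facts [11, Chapters I and III]. If $X$ is a Brownian motion, then $u(t-s,X_s)$ is a supermartingale, and it is a martingale up to

$$\tau_t(X)=\inf\{s:X_s\in\mathcal C_{t-s}\}.$$

Moreover $u_{xx}\le2u_t$ in distributions, with classical equality on $\{u>\varphi\}$.

The second derivative $u_{xx}$ can be singular, but the time derivative is well behaved.

**Lemma 6.** *For $t>0$ the derivative $\theta=u_t\ge0$ exists and vanishes on $\mathcal C_t$. For $t/2\le s\le t$,*

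$$|\theta(t,x)-\theta(s,y)|\le Ct^{-1}\big(|x-y|+\sqrt{t-s}\big).$$

*Proof.* Put $\theta_\delta(t,x)=\delta^{-1}(u(t+\delta,x)-u(t,x))$, so that $0\le\theta_\delta\le\frac12t^{-1/2}$. We take $\delta$ small compared with $t$.

As in [4], we compare the two solutions under each of the two optimal rules. The process $\theta_\delta(t-s,X_s)$ is a supermartingale up to $\tau_t(X)$. It is a submartingale up to $\tau_{t+\delta}(X)$, and it vanishes at that time. Let $X=x+W$.

*Near the contact set.* Let $z\in\mathcal C_t$. If $X$ hits $z$ during $[\delta,t/2]$, then $\tau_{t+\delta}(X)\le t/2$. By the reflection principle, the probability of no such hit is at most $C(|x-z|+\sqrt\delta)/\sqrt t$. The submartingale property gives

$$\theta_\delta(t,x)\le Ct^{-1}\big(|x-z|+\sqrt\delta\big).\tag{5.1}$$

*Space regularity.* Let $Y=y-W$, let $\varsigma$ be the meeting time of $X$ and $Y$, and put

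$$\tau=\varsigma\wedge\tau_{t+\delta}(X)\wedge\tau_t(Y)\wedge\tfrac t2 .$$

Then

$$\theta_\delta(t,x)-\theta_\delta(t,y)\le E\big[\theta_\delta(t-\tau,X_\tau)-\theta_\delta(t-\tau,Y_\tau)\big].$$

If $\tau=\varsigma$ or $\tau=\tau_{t+\delta}(X)$, the integrand is nonpositive. If $\tau=\tau_t(Y)$, it is at most $Ct^{-1}(|X_\tau-Y_\tau|+\sqrt\delta)$ by (5.1). In the remaining case $\varsigma>t/2$, and it is at most $t^{-1/2}$. We have $E|X_\tau-Y_\tau|=|x-y|$ and $P(\varsigma>t/2)\le C|x-y|/\sqrt t$. Hence

$$|\theta_\delta(t,x)-\theta_\delta(t,y)|\le Ct^{-1}\big(|x-y|+\sqrt\delta\big).\tag{5.2}$$

*Time regularity.* For $r\le t/2$, the two martingale properties and $\theta_\delta\geq 0$ give

$$E\big[\theta_\delta(t-r,X_r);\ \tau_t(X)\ge r\big]\le\theta_\delta(t,x)\le E\,\theta_\delta(t-r,X_r).$$

On $\{\tau_t(X)<r\}$ the path has visited $\mathcal C_{t-r}$ before time $r$. By (5.1), the two outer terms therefore differ by at most $Ct^{-1}(\sqrt r+\sqrt\delta)$. Together with (5.2), this gives

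$$|\theta_\delta(t,x)-\theta_\delta(t-r,x)|\le Ct^{-1}(\sqrt r+\sqrt\delta).$$

By the Arzelà–Ascoli argument, $\theta_\delta$ converges locally uniformly along a sequence $\delta\downarrow0$. The limit satisfies the stated bound and equals $u_t$. If $x\in\mathcal C_t$, then $u(\cdot,x)$ is constant on $[0,t]$, so $\theta(t,x)=0$. ∎

The next lemma controls the overshoot of the walk at the contact set.

**Lemma 7.** *Let $g(r)=E(|\xi|-r)^++e^{-r}$. There are a constant $c>0$ and a bounded nondecreasing function $\psi$, vanishing on $(-\infty,0]$, such that*

$$E\psi(r\pm\xi)\le\psi(r)-c\,g(r)\qquad(0<r\le\infty).$$

*Proof.* Choose $b\in(0,1]$ with $P(\xi\ge b)\ge b$ and $P(\xi\le-b)\ge b$. For $r>0$ put

$$\psi(r)=K_0+\int_0^\infty\min(r,s)\,g(s)\,ds,$$

where $K_0\ge g(0)$ is chosen below. This function is bounded because $E|\xi|^3<\infty$. The case $r=\infty$ is trivial.

On $(0,\infty)$ we have $\psi''=-g$ and $\psi(r)-r\psi'(r)\ge K_0$, and $g$ is decreasing. Treating $y<r$ and $y\ge r$ separately, we find

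$$\psi(r-y)\le\psi(r)-\psi'(r)y-\tfrac12b^2g(r)\mathbf 1_{\{y\ge b\}}+\big(\psi'(r)(y-r)-K_0/2\big)^+ .$$

Put $y=\mp\xi$ and take expectations. Choose $r_0$ with $\psi'(r_0)\le b^3/4$. For $r\ge r_0$, the last term has expectation at most $\frac14b^3g(r)$. For $r<r_0$, its expectation is at most $E(\psi'(0+)|\xi|-K_0/2)^+$. If $K_0$ is large, this is at most $\frac14b^3e^{-r_0}\le\frac14b^3g(r)$. The lemma follows with $c=b^3/4$. ∎

Let $h=1/n$, $v_k=T_h^k\varphi$ and $t=kh$ with $k\ge1$. We have $\|v_1-u(h,\cdot)\|\le2\sqrt h$. By Lemma 6,

$$|u(t+h,x)-u(t,x)-h\theta(t,x)|\le Ch^{3/2}/t=C\sqrt h/k.\tag{5.3}$$

**Upper bound.** Since $u_{xx}\le2\theta$, for each $x$ there is $\beta\in\mathbb R$ such that

$$u(t,x+z)\le u(t,x)+\beta z+\theta(t,x)z^2+C|z|^3/t\qquad(z\in\mathbb R).$$

Using $\theta\ge0$ and (5.3), we get $T_hu(t,\cdot)\le u(t+h,\cdot)+C\sqrt h/k$. Summing over $k$ gives $v_n\le u(1,\cdot)+C\sqrt h(1+\log n)$.

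**Lower bound.** Let $\sqrt h\,r_t^+(x)$ and $\sqrt h\,r_t^-(x)$ be the distances from $x$ to $\mathcal C_t$ on the right and on the left. They may be infinite. Put

$$B_t=\frac{2\sqrt h}{c}\big[\psi(r_t^+)+\psi(r_t^-)\big].$$

Then $0\le B_t\le C\sqrt h$, and $B_t$ is nondecreasing in $t$. We prove by induction that

$$v_k\ge u(kh,\cdot)-B_{kh}-e_k,\qquad e_1=2\sqrt h,\quad e_{k+1}=e_k+C\sqrt h/k.\tag{5.4}$$

Since $\Theta$ contains the Dirac mass at $0$, we have $v_j\ge\varphi$ for all $j$. If $x\in\mathcal C_t$, the induction step follows from this, (5.3) and $\theta(t,x)=0$.

Otherwise, let $I$ be the component of $\mathbb R\setminus\mathcal C_t$ containing $x$, and write $r^\pm=r^\pm_t(x)$. Let $\tilde u$ equal $u(t,\cdot)$ on $I$, extended by its tangent lines outside $I$. Then $\tilde u$ is $1$-Lipschitz. Its second derivative $2\theta(t,\cdot)\mathbf 1_I$ is $C/t$-Lipschitz, because $\theta$ vanishes at the finite endpoints of $I$.

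Let $x'=x+\sqrt h\,\xi$. If $x'\in I$ we use (5.4). If $x'\notin I$ we use $v_k(x')\ge\varphi(x')\ge\tilde u(x')-2\operatorname{dist}(x',I)$. In both cases

$$v_k(x')\ge\tilde u(x')-2\operatorname{dist}(x',I)-\frac{2\sqrt h}c\big[\psi(r^+-\xi)+\psi(r^-+\xi)\big]-e_k .$$

Now $E\operatorname{dist}(x',I)\le\sqrt h\,[g(r^+)+g(r^-)]$. Lemma 7, Taylor's formula and (5.3) give

$$v_{k+1}(x)\ge E\tilde u(x')-B_t(x)-e_k\ge u(t+h,x)-B_{t+h}(x)-e_k-C\sqrt h/k .$$

This proves (5.4). Taking $k=n$ completes the proof. ∎

## 6. Proof of Theorem 4

The main tool is a mollifier that has every sufficiently concentrated law as a convolution factor.

**Lemma 8.** *Let $\nu\ge1$, $N=\nu+3$ and $\omega(z)=(1+|z|)^{-N}$ on $\mathbb R^\nu$. There are a smooth probability density $\pi$ and a constant $c_0>0$ with the following property. For every random vector $Z$ with $E[|Z|(1+|Z|)^N]\le c_0$, there is a smooth probability density $\pi_Z\le2\pi$ such that*

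$$\pi(z)=E\,\pi_Z(z-Z).$$

*Moreover $|D^k\pi|+|D^k\pi_Z|\le C_k\omega$ for all $k\ge0$.*

*Proof.* We use the inequalities

$$(1+|y|)^{-N}\omega(z)\le\omega(z-y)\le(1+|y|)^N\omega(z).$$

Let $\mathcal B$ be the Banach space of continuous real functions $\phi$ with $\|\phi\|_\omega=\sup|\phi|/\omega<\infty$ whose Fourier transform is supported in the closed unit ball. Let $\chi$ be a Schwartz function with $\hat\chi=1$ on that ball. Every $\phi\in\mathcal B$ equals $\phi*\chi$, so $|D^k\phi|\le C_k\|\phi\|_\omega\,\omega$.

Take a real Schwartz function $\zeta\ne0$ with $\hat\zeta$ supported in the ball of radius $1/2$. Let $\pi$ be $\zeta^2*\omega$, normalised to have integral one. Then $\pi\in\mathcal B$ and $\pi\ge c_1\omega$ for some $c_1>0$.

The operator $M\phi(z)=E\phi(z-Z)$ maps $\mathcal B$ into itself. By the gradient bound, $I-M$ has norm at most $Cc_0$. For small $c_0$, the Neumann series defines $\pi_Z=M^{-1}\pi\in\mathcal B$ with $\|\pi_Z-\pi\|_\omega\le c_1$. Hence $0\le\pi_Z\le2\pi$. Finally, $M$ preserves integrals, so $\int\pi_Z=1$. ∎

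Replacing $T$ by $h\lfloor T/h\rfloor$ changes each $J(x,\alpha)$ by at most $C\sqrt h$. We may therefore assume $T=nh$.

### Step 1. An Euler scheme with penalised shaking

Set $V_n=g$ and, for $k<n$,

$$V_k(x)=\sup_{s,e,a}\Big\{hf(s,x+e,a)-\sqrt h\,\big(|s-kh|+|e|^2\big)+EV_{k+1}\big(x+hb(s,x+e,a)+\sigma(s,x+e,a)W_h\big)\Big\}.\tag{6.1}$$

The supremum is over $s\in[0,T]$, $e\in\mathbb R^d$ and $a\in A$.

For fixed $(s,e,a)$, the Euler steps started from $x$ and $x'$ differ in $L^2$ by at most $(1+Ch)|x-x'|$. Induction gives $\operatorname{Lip}(V_k)\le C$. Consequently $\|V_k-V_{k+1}\|\le C\sqrt h$. We claim that

$$V_0\le U_h+C\sqrt h.\tag{6.2}$$

By continuity, the supremum in (6.1) can be restricted to a countable set. Hence there are Borel feedback choices that are optimal up to $h^2$. For such choices $\sqrt h|e|^2\le C\sqrt h$, so $e$ is bounded.

Let $Y_k$ be the resulting Euler chain, started at $x$ and driven by the increments of $W$. Let $(s_k,e_k,a_k)$ be the choices along it, and put

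$$\Pi=h\sum_{k<n}E\big(|s_k-kh|+|e_k|^2\big)<\infty .$$

Then

$$V_0(x)\le E\Big[h\sum_{k<n}f(s_k,Y_k+e_k,a_k)+g(Y_n)\Big]-\frac{\Pi}{\sqrt h}+Th .$$

Let $X$ be the diffusion controlled by $\alpha_t=a_k$ on $[kh,(k+1)h)$. For $t$ in this interval and $\phi=b,\sigma,f$,

$$E|\phi(t,X_t,a_k)-\phi(s_k,Y_k+e_k,a_k)|^2\le C\,E\big(h+|X_{kh}-Y_k|^2+|s_k-kh|+|e_k|^2\big).$$

Itô's isometry and the discrete Gronwall lemma give $\max_kE|X_{kh}-Y_k|^2\le C(h+\Pi)$. Therefore

$$V_0(x)\le J(x,\alpha)+C\sqrt{h+\Pi}-\frac\Pi{\sqrt h}+Th\le U_h(x)+C\sqrt h .$$

This proves (6.2).

### Step 2. A smooth approximate supersolution

For $t\in\mathbb R$, let $V(t,\cdot)=V_k$, where $k$ is $\lfloor t/h\rfloor$ truncated to $\{0,\dots,n\}$. Then

$$|V(t,x)-V(s,y)|\le C\big(|x-y|+\sqrt h+|t-s|/\sqrt h\big).\tag{6.3}$$

Apply Lemma 8 with $\nu=d+1$. For $z=(z_0,z')\in\mathbb R\times\mathbb R^d$, put $\Lambda z=(Rhz_0,R\sqrt h\,z')$, where $R$ is a constant chosen below. Define

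$$w(t,x)=\int V\big((t,x)+\Lambda z\big)\pi(z)\,dz .$$

By (6.3), $\|w-V\|\le C\sqrt h$. Also $w$ is smooth, and for fixed $h$ its derivatives of each positive order are bounded.

Fix $(t,x,a)\in[0,T]\times\mathbb R^d\times A$. Let $\bar b,\bar\sigma,\bar f$ be the values of the coefficients at this point. Consider the constant-coefficient operator

$$\bar L=\partial_t+\bar b\cdot D+\tfrac12\bar\sigma\bar\sigma^\top:D^2.$$

Let $\tau$ be uniform on $[0,h]$ and independent of $W$, and set

$$Z=\Lambda^{-1}(\tau,\ \bar b\tau+\bar\sigma W_\tau).$$

Then $|Z|\le R^{-1}(1+C_0+C_0|W_\tau|/\sqrt h)$. We can therefore fix $R=R(d,d',C_0)$ so that Lemma 8 applies to $Z$ for all $(t,x,a)$ and all $h\le1$.

Define $\tilde w$ like $w$, with $\pi_Z$ in place of $\pi$. Lemma 8 gives $w=E\,\tilde w(\cdot+\Lambda Z)$. Since $\bar L$ commutes with translations, Dynkin's formula yields the exact identity

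$$\begin{aligned}\bar Lw(t,x)&=\frac1h\int_0^hE\,(\bar L\tilde w)(t+r,x+\bar br+\bar\sigma W_r)\,dr\\&=\frac1h\Big[E\tilde w(t+h,x+\bar bh+\bar\sigma W_h)-\tilde w(t,x)\Big]\\&=\int\Gamma\big((t,x)+\Lambda z\big)\pi_Z(z)\,dz,\end{aligned}$$

where

$$\Gamma(s,y)=h^{-1}\big[EV(s+h,y+\bar bh+\bar\sigma W_h)-V(s,y)\big].$$

Let $s\in[0,T)$ and $k=\lfloor s/h\rfloor$. In the supremum (6.1) defining $V_k(y)$, choose the time $t$, the shift $x-y$ and the control $a$. This gives

$$\Gamma(s,y)+\bar f\le h^{-1/2}\big(h+|t-s|+|x-y|^2\big).$$

For $s\notin[0,T)$, (6.3) gives $\Gamma(s,y)+\bar f\le Ch^{-1/2}$. Since $0\le\pi_Z\le2\pi$ and $\pi$ has a finite second moment,

$$\bar Lw(t,x)+\bar f\le \varrho(t):=C\sqrt h+\frac C{\sqrt h}\int\mathbf 1_{\{t+Rhz_0\notin[0,T)\}}\,\pi(z)\,dz .$$

The function $\varrho$ does not depend on $(x,a)$. For fixed $z$, the indicator is nonzero on a set of $t\in[0,T]$ of measure at most $Rh|z_0|$. Hence $\int_0^T\varrho(t)\,dt\le C\sqrt h$.

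### Step 3. Conclusion

Apply Itô's formula to $w(t,X_t)$ under an arbitrary control $\alpha$. This gives

$$J(x,\alpha)\le w(0,x)+\int_0^T\varrho(t)\,dt+\|w(T,\cdot)-g\|\le V_0(x)+C\sqrt h .$$

By (6.2), $U\le U_h+C\sqrt h$. The inequality $U_h\le U$ is immediate.

### Step 4. Optimality

Take $T=1$, $h=1/n$, $X=W$, $A=[-1,1]$, $g=0$ and $f(t,x,a)=-|\sin x-a|$. The control $\alpha_t=\sin W_t$ shows that $U(0)=0$.

Let $a_k$ be measurable at time $kh$, and let $0\le r\le h$. The increment $W_{kh+r}-W_{kh}$ is symmetric and independent of the past. By the triangle inequality,

$$E|\sin W_{kh+r}-a_k|\ge E|\cos W_{kh}|\cdot E|\sin W_r|\ge c\sqrt r ,$$

where we used $E|\cos W_{kh}|\ge E\cos^2W_{kh}\ge\frac12$. Integrating over $r$ and summing over $k$ gives $U_h(0)\le-c'\sqrt h$. ∎
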